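\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\begin{document}

\title{A direct proof of the mean-field limit for diffusing particles\\
with a reactive free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

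\begin{abstract}
Consider $n$ diffusions that are reflected at a common front and killed there
according to their local times, with past killings determining both the position
and the reactivity of the front. Fausti and S{\o}jmark proved that the surviving
particles converge to the unique weak solution of a free boundary problem, and
that this solution obeys a Gaussian bound. We give a short proof of these results
in full. One pathwise comparison of survival weights yields both a contraction for
the limiting loss of mass and the convergence of the particle system, with a rate.
What remains is a deterministic linear equation, whose regularity and uniqueness
we read off from one perturbation formula. The proof needs no tightness argument,
change of measure, or energy estimate.
\end{abstract}

\section{Introduction}

This paper concerns the particle system proposed in \cite{FS22} as a model for an
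advancing epidemic. Its mean-field limit was identified by Fausti and S{\o}jmark
\cite[Thms.~2.2 and 2.3]{FS26} as the unique solution of a free boundary problem
with a nonlinear and nonlocal Robin condition. Our purpose is to give a simpler
proof of their two theorems. We take the model and the notion of solution from
\cite{FS22,FS26}, but use none of the estimates or limit results proved there.

\subsection{The epidemic model}

Each of $n$ individuals is represented by a diffusion on the real line, reflected
upwards at a front $A^n$. Individual $i$ is infected, and removed, at a time
$\tau^i$. Infection occurs at the rate $\gamma(t,C^n_t)$ per unit of local time at
the front, where $C^n$ measures the current contagiousness. Given $a_0\in\R$,
$\alpha>0$, and a probability density $\varrho$ on $[0,\bar d]$, the feedback is
\begin{equation}\label{eq:feedback}
I^n_t=\frac1n\sum_{i=1}^n\one_{\tau^i\le t},\qquad
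A^n_t=a_0+\alpha(\varrho*I^n)_t,\qquad
C^n_t=(\varrho*I^n)_t-(\varrho*I^n)_{t-\bar d}.
\end{equation}
Here $(\varrho*J)_t=\int_0^{\bar d}\varrho(r)J_{t-r}\di r$, with $J=0$ at negative
times. Thus the particles interact only through one monotone process, the infected
proportion $I^n$, and they see it only after a convolution. We shall close all the
nonlinear estimates at the level of this process.

\subsection{Inert drift and elastic killing}

Besides \cite{FS26}, two earlier works are close to ours. Barnes \cite{Bar20} uses
the Lipschitz property of the Skorokhod map to obtain the mean-field limit of
Brownian particles pushing an inert barrier, without killing. Baker and Shkolnikov
\cite{BS22} treat a Stefan problem with kinetic undercooling as a fixed point
problem, and express the boundary through the expected exponential of a local
time; see \cite{HM22} for related particle systems. In these works the noise is
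additive and the reactivity, if present, is constant. We show that an argument
based on the Skorokhod map also covers general coefficients and a reactivity that
depends on the history of the system.

\section{The particle system and its limit}

We begin with the assumptions and the construction of the finite system. We then
state the free boundary problem and the two theorems, and outline the proof.

\subsection{Assumptions and construction}\label{sect:construction}

\begin{assumption}[Coefficients]\label{ass:coef}
The density $\varrho$ is bounded and, for every $T>0$:
\begin{itemize}
\item $b(t,x)$ is measurable, and is Lipschitz and of linear growth in $x$,
uniformly in $t\le T$;
\item $\sigma$ is Lipschitz on $[0,T]\times\R$, and $\sigma^2$ lies between two
positive constants there;
\item $\gamma$ is Lipschitz and strictly positive on $[0,T]\times[0,1]$.
\end{itemize}
\end{assumption}

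\begin{assumption}[Starting points]\label{ass:init}
The starting points $X_0^i\ge a_0$ are independent, and
$P_0^n=\frac1n\sum_{i\le n}\delta_{X_0^i}$ converges weakly, in probability, to a
probability measure $P_0$ with $\int e^{\eta x^2}\di P_0(x)<\infty$ for some
$\eta>0$.
\end{assumption}

These conditions are implied by those of \cite{FS26}. The starting points may be
deterministic and need not have the same law.

By a \emph{profile} we mean a non-decreasing right-continuous function
$J:[0,\infty)\to[0,1]$, extended by zero to negative times. It determines a front
and a reactivity,
\begin{equation}\label{eq:Ag}
A_t=a_0+\alpha(\varrho*J)_t,\qquad
g_t=\gamma\bigl(t,(\varrho*J)_t-(\varrho*J)_{t-\bar d}\bigr).
\end{equation}
On a filtered probability space, take an initial value $\xi\ge a_0$, a Brownian
motion $B$, and an adapted profile $J$. The \emph{decoupled particle} with data
$(\xi,B,J)$ is the triple $(X,\ell,\Lambda)$ given by
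\begin{equation}\label{eq:sde}
\mathrm{d}X_t=b(t,X_t)\di t+\sigma(t,X_t)\di B_t+\tfrac12\di\ell_t,\qquad
X_0=\xi,\qquad \Lambda_t=\int_0^tg_s\di\ell_s,
\end{equation}
where $X\ge A$, and $\ell$ is continuous, non-decreasing, zero at $0$, and flat
off $\{X=A\}$. The process $\ell$ is the local time along the front, but only the
properties just listed will be used. By Skorokhod's lemma
\cite[Ch.~VI, Lemma~2.1]{RY99}, they amount to $X=Y+\frac12\ell$ with
\begin{equation}\label{eq:skorokhod}
Y_t=\xi+\int_0^tb(s,X_s)\di s+\int_0^t\sigma(s,X_s)\di B_s,\qquad
\tfrac12\ell_t=\sup_{s\le t}(A_s-Y_s)^+.
\end{equation}
This is an equation for $Y$ whose coefficients are Lipschitz functionals of the
past, so Picard iteration gives a unique solution. The solution is measurable with
respect to the data and, up to any stopping time, depends only on the values of
$J$ before that time.

The particle system is built one infection at a time, as in \cite[App.~A]{FS22}.
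Take Brownian motions $B^i$ and standard exponential variables $\chi^{i,(k)}$,
$1\le i,k\le n$, all independent of each other and of the starting points. Let
$\mathcal F^n_t$ be generated by the starting points, the exponential variables,
and the Brownian motions up to time $t$. Set $\varsigma_0=0$, and suppose that
$k-1$ infections have occurred, the last at time $\varsigma_{k-1}<\infty$. Let
$\Lambda^{i,k}$ be given by \eqref{eq:sde} with data
$(X^i_0,B^i,I^n_{\cdot\wedge\varsigma_{k-1}})$, and set
\begin{equation}\label{eq:clocks}
\lambda^{i,k}_t=\Lambda^{i,k}_t-\Lambda^{i,k}_{\varsigma_{k-1}},\qquad
\varsigma_k=\inf\bigl\{t\ge\varsigma_{k-1}:
\lambda_t^{i,k}\ge\chi^{i,(k)}\text{ for some surviving }i\bigr\}.
\end{equation}
If $\varsigma_k<\infty$, the index $i$ responsible is almost surely unique, and we
put $\tau^i=\varsigma_k$. Otherwise, all the remaining $\tau^i$ are infinite.

The resulting $I^n$ is an $\mathcal F^n$-adapted profile. Before $\tau^i$, the
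$i$th particle agrees with the decoupled particle
$(X^{i,n},\ell^{i,n},\Lambda^{i,n})$ with data $(X_0^i,B^i,I^n)$. We let the latter
run on after $\tau^i$, instead of sending it to a cemetery state. This has no
effect on $I^n$ or on the empirical measures
\[
P^n_t=\frac1n\sum_{i=1}^n\one_{t<\tau^i}\,\delta_{X^{i,n}_t}.
\]

\subsection{Weak solutions of the free boundary problem}

Write $\langle\mu,\phi\rangle=\int\phi\di\mu$. The following is the notion of
solution from \cite[Def.~2.1]{FS26}.

\begin{defn}[Weak solution]\label{def:weak}
Let $A$ be continuous with $A_0=a_0$. Let $v\ge0$ be jointly continuous on
$\{t>0,\ x\ge A_t\}$, with $v(t,\cdot)\in L^1([A_t,\infty))$ and
$v(\cdot,A_\cdot)\in L^1([0,t])$ for all $t>0$. Suppose that
$\nu_t=\one_{x\ge A_t}v(t,x)\di x$ tends weakly to $\nu_0=P_0$ as $t\downarrow0$.
We call $(v,A)$ a weak solution if
\begin{align}\label{eq:weak}
\langle\nu_t,\phi\rangle=\langle P_0,\phi\rangle
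&+\int_0^t\bigl\langle\nu_s,\tfrac12\sigma(s,\cdot)^2\phi''
+b(s,\cdot)\phi'\bigr\rangle\di s\nonumber\\
&+\int_0^t\bigl(\tfrac12\phi'(A_s)-\gamma(s,C_s)\phi(A_s)\bigr)
\sigma(s,A_s)^2v(s,A_s)\di s
\end{align}
for all $t\ge0$ and $\phi\in C_b^2(\R)$, where
\[
I_t=1-\nu_t(\R),\qquad A_t=a_0+\alpha(\varrho*I)_t,\qquad
C_t=(\varrho*I)_t-(\varrho*I)_{t-\bar d}.
\]
\end{defn}

\subsection{Well-posedness and convergence}

\begin{thm}[Well-posedness]\label{thm:wp}
Under Assumptions \ref{ass:coef} and \ref{ass:init}, there is exactly one weak
solution $(v,A)$. For each $T>0$, there are $c_1,c_2>0$ such that
\[
v(t,x)\le\frac{c_1}{\sqrt t}\,e^{-c_2(x-A_t)^2},\qquad 0<t\le T,\quad x\ge A_t.
\]
\end{thm}

Let $\BL$ be the set of $1$-Lipschitz functions $\phi:\R\to[-1,1]$. The distance
$\dBL(\mu,\mu')=\sup_{\phi\in\BL}|\langle\mu-\mu',\phi\rangle|$ metrises weak
convergence of sub-probability measures. By Assumption \ref{ass:init},
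\[
\epsilon_n:=\dBL(\E P_0^n,P_0)\le\E\,\dBL(P_0^n,P_0)\longrightarrow0.
\]

\begin{thm}[Mean-field limit]\label{thm:mf}
Under Assumptions \ref{ass:coef} and \ref{ass:init}, let $(\nu,A)$ correspond to
the weak solution. For each $T>0$,
\begin{equation}\label{eq:uniform}
\E\sup_{t\le T}\bigl(\dBL(P^n_t,\nu_t)+|A^n_t-A_t|\bigr)\longrightarrow0
\quad\text{as }n\to\infty.
\end{equation}
In particular, $(P^n,A^n)\Rightarrow(\nu,A)$ in the uniform topology on
$D_{\mathcal S'}[0,T]\times D_\R[0,T]$, where $\mathcal S'$ is the space of
tempered distributions. Moreover, there is $c>0$ such that
\begin{equation}\label{eq:rate}
\E\bigl[\langle P^n_t-\nu_t,\phi\rangle^2\bigr]\le c\,(n^{-1}+\epsilon_n^2),
\qquad t\le T,\quad\phi\in\BL,\quad n\ge1.
\end{equation}
\end{thm}

These statements contain \cite[Thms.~2.2 and 2.3]{FS26}. The rate \eqref{eq:rate}
is a by-product of the proof; note that $\epsilon_n=0$ when each $X_0^i$ has law
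$P_0$. A second by-product is that the conditions in \cite{FS26} on $\varrho(0)$
and on the variation of $\varrho$ are not needed.

\subsection{Outline of the proof and related works}

The proof in \cite{FS26} first derives conditional density estimates for one and
for two particles, through Lamperti and Girsanov transformations. It then proves
tightness in the M1 topology and identifies the boundary condition of the random
limit points. A first energy estimate equates each limit point with the law of a
decoupled particle, and a second gives uniqueness for the nonlinear problem.

We instead construct the limit first. Section \ref{sect:stability} compares the
weight $e^{-\bar\Lambda}$ of one decoupled particle with an arbitrary
non-increasing process $S$ attached to another. Taking $S=e^{-\Lambda}$ shows that
$J\mapsto1-\E e^{-\Lambda}$ has a unique fixed point. Taking $S_t=\one_{t<\tau^i}$
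gives the convergence of the particle system, in Section \ref{sect:convergence}.
No densities appear up to this point. Section \ref{sect:linear} connects the fixed
point with Definition \ref{def:weak}, for which the front may be treated as given
and deterministic.

The scheme of a fixed point followed by a synchronous coupling is classical; see
Sznitman \cite{Szn91}, and \cite{Szn84} for reflected diffusions. Our use of the
Skorokhod map and the form of the fixed point map follow \cite{Bar20,BS22}.
Orthogonal martingales are used for a related purpose by Hambly and Jettkant
\cite{HJ23}, for particles killed at a state-dependent intensity. From \cite{FS26}
we keep the decoupled particle, the idea of identifying a weak solution with its
law by linear uniqueness, and the idea of perturbing around a reflected heat kernel
and discarding the killing term by its sign. We derive the perturbation formula
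from the weak equation itself, so that it also proves uniqueness. To do so, we
freeze the diffusion coefficient at the terminal point, as in Levi's parametrix
method and the uniqueness arguments of \cite{BP09,Men11}.

From now on, $T>0$ is fixed and $\|f\|_t=\sup_{s\le t}|f_s|$. The letter $c$
denotes a constant that may change from line to line. It depends only on $T$,
$P_0$, and the parameters of the model.

\section{Stability of the decoupled particle}\label{sect:stability}

\subsection{A comparison of survival weights}

For any profile $J$ and $h>0$, monotonicity gives
\[
0\le(\varrho*J)_{t+h}-(\varrho*J)_t
\le\|\varrho\|_\infty\int_{-\infty}^t(J_{s+h}-J_s)\di s\le\|\varrho\|_\infty h.
\]
Hence, on $[0,T]$, the functions \eqref{eq:Ag} associated with profiles $J$ and
$\bar J$ satisfy
\begin{gather}
A\text{ and }g\text{ are $c$-Lipschitz},\qquad c^{-1}\le g\le c,
\label{eq:Ag_lip}\\
\|A-\bar A\|_t+\|g-\bar g\|_t\le c\int_0^t|J_s-\bar J_s|\di s.
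\label{eq:Ag_diff}
\end{gather}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $(X,\ell,\Lambda)$ and $(\bar X,\bar\ell,\bar\Lambda)$ be decoupled particles
with data $(\xi,B,J)$ and $(\bar\xi,B,\bar J)$. Let $S$ be any right-continuous
non-increasing process with values in $[0,1]$ and $S_0=1$, and put
$M_t=S_t-1+\int_0^tS_s\di\Lambda_s$. Then, for $t\le T$,
\begin{equation}\label{eq:identity}
S_t-e^{-\bar\Lambda_t}
=\int_0^te^{\bar\Lambda_s-\bar\Lambda_t}\di M_s+\mathcal R_t,
\end{equation}
where the integral is taken pathwise and
\begin{equation}\label{eq:stability}
\E\bigl[\|X-\bar X\|_t^2+\mathcal R_t^2\bigr]\le cD_t,\qquad
D_t:=\E|\xi-\bar\xi|^2+\int_0^t\E|J_s-\bar J_s|^2\di s.
\end{equation}
In particular,
\begin{equation}\label{eq:weights}
\E\bigl|e^{-\Lambda_t}-e^{-\bar\Lambda_t}\bigr|^2\le cD_t.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:skorokhod}, we have
$\|X-\bar X\|_t+\|\ell-\bar\ell\|_t\le4\|Y-\bar Y\|_t+3\|A-\bar A\|_t$.
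Doob's inequality and the Lipschitz continuity of $b$ and $\sigma$ give
\[
\E\|Y-\bar Y\|_t^2\le c\,\E|\xi-\bar\xi|^2+c\int_0^t\E\|X-\bar X\|_s^2\di s.
\]
Using \eqref{eq:Ag_diff} and Gr\"onwall's lemma, after the usual localisation, we
obtain
\begin{equation}\label{eq:Xl}
\E\bigl[\|X-\bar X\|_t^2+\|\ell-\bar\ell\|_t^2\bigr]\le cD_t.
\end{equation}

Next, the product rule gives
$\mathrm{d}(Se^{\bar\Lambda})=e^{\bar\Lambda}\di M
+Se^{\bar\Lambda}\di(\bar\Lambda-\Lambda)$. As
$\mathrm{d}(\bar\Lambda-\Lambda)=(1-g/\bar g)\di\bar\Lambda+g\di(\bar\ell-\ell)$,
this proves \eqref{eq:identity} with
\[
\mathcal R_t=\int_0^tS_s\Bigl(1-\frac{g_s}{\bar g_s}\Bigr)
e^{\bar\Lambda_s-\bar\Lambda_t}\di\bar\Lambda_s
+\int_0^tS_s\,e^{\bar\Lambda_s-\bar\Lambda_t}g_s\di(\bar\ell-\ell)_s.
\]
The first integral is bounded in absolute value by $c\|g-\bar g\|_t$, because
$\int_0^te^{\bar\Lambda_s-\bar\Lambda_t}\di\bar\Lambda_s\le1$. In the second, the
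integrand is the product of $g$ and two monotone functions with values in $[0,1]$.
By \eqref{eq:Ag_lip}, its supremum and total variation on $[0,t]$ are at most $c$.
Integration by parts therefore gives
\[
|\mathcal R_t|\le c\bigl(\|g-\bar g\|_t+\|\ell-\bar\ell\|_t\bigr),
\]
and \eqref{eq:stability} follows from \eqref{eq:Ag_diff} and \eqref{eq:Xl}.
Finally, $S=e^{-\Lambda}$ has $M=0$, which gives \eqref{eq:weights}.
\end{proof}

\subsection{The limiting infected proportion}

For a deterministic profile $J$, take the decoupled particle with $\xi\sim P_0$
and define
\begin{equation}\label{eq:Phi}
\langle\nu^J_t,\phi\rangle=\E\bigl[e^{-\Lambda_t}\phi(X_t)\bigr],\qquad
\Phi(J)_t=1-\nu^J_t(\R).
\end{equation}
By dominated convergence, $\nu^J$ is weakly continuous and $\Phi(J)$ is a
continuous profile.

\begin{prop}[Fixed point]\label{prop:fixed}
There is a unique profile $I^*$ with $\Phi(I^*)=I^*$.
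\end{prop}

\begin{proof}
By \eqref{eq:weights},
$\|\Phi(J)-\Phi(\bar J)\|_t^2\le c\int_0^t\|J-\bar J\|_s^2\di s$. Iterating,
\[
\|\Phi^m(J)-\Phi^m(\bar J)\|_T^2\le\frac{(cT)^m}{m!}\|J-\bar J\|_T^2.
\]
Profiles restricted to $[0,T]$ form a complete space under $\|\cdot\|_T$, so $\Phi$
has a unique fixed point there. By uniqueness, these fixed points are consistent
as $T$ varies.
\end{proof}

We write $A^*$, $X^*$, and $\nu^*$ for the front, the particle, and the flow
\eqref{eq:Phi} associated with $I^*$.

\section{Convergence of the empirical measures}\label{sect:convergence}

\subsection{The killing martingales}

Fix $n$, and set $S^i_t=\one_{t<\tau^i}$ and
$M^i_t=S^i_t-1+\int_0^tS^i_s\di\Lambda_s^{i,n}$. Let $\mathcal H_0$ be generated by
the starting points and the \emph{entire} Brownian paths. The next proof shows that
each $M^i$ is a local martingale even when this information is revealed at time
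zero.

\begin{lemma}[Killing noise]\label{lem:noise}
If $h^1,\ldots,h^n$ are $\mathcal H_0$-measurable continuous processes on $[0,t]$
with $|h^i|\le1$, then
\[
\E\Bigl[\Bigl(\sum_{i=1}^n\int_0^th^i_s\di M^i_s\Bigr)^2\Bigr]\le n.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H_s=\mathcal H_0\vee\sigma(S^j_r:r\le s,\ j\le n)$. Write $\Prob_k$
for the conditional probability given $\mathcal H_0$ and the times and labels of
the first $k-1$ infections. The hazard formula for marked point processes
\cite[Prop.~3.1]{Jac75} states that, on $(\varsigma_{k-1},\varsigma_k]$, the
$\mathcal H$-compensator of $1-S^i$ has increments
\[
\frac{\Prob_k(\varsigma_k\in\mathrm{d}s,\ \tau^i=\varsigma_k)}
{\Prob_k(\varsigma_k\ge s)}.
\]
Under $\Prob_k$, the continuous functions $\lambda^{j,k}$ in \eqref{eq:clocks} are
fixed, and the $\chi^{j,(k)}$ are still independent standard exponentials. So the
denominator is $\exp(-\sum_j\lambda_s^{j,k})$, where the sum is over the survivors.
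For a surviving $i$, the numerator is the same expression multiplied by
$\mathrm{d}\lambda_s^{i,k}$. As
$\mathrm{d}\lambda^{i,k}=\mathrm{d}\Lambda^{i,n}$ on this interval, $M^i$ is an
$\mathcal H$-local martingale.

The $h^i$ are $\mathcal H$-predictable, so $\sum_i\int h^i\di M^i$ is a local
martingale of finite variation. It has at most $n$ jumps, each of size at most $1$.
Its quadratic variation is thus at most $n$, which proves the claim.
\end{proof}

\subsection{The coupling estimate}

\begin{prop}[Convergence to the fixed point]\label{prop:convergence}
Both \eqref{eq:uniform} and \eqref{eq:rate} hold with $(\nu^*,A^*)$ in place of
$(\nu,A)$.
\end{prop}

\begin{proof}
Let $(\bar X^i,\bar\ell^i,\bar\Lambda^i)$ be the decoupled particles with data
$(X^i_0,B^i,I^*)$. They are independent and $\mathcal H_0$-measurable. Apply Lemma
\ref{lem:comparison}, in the filtration $\mathcal F^n$, to $X^{i,n}$ and
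$\bar X^i$ with $S=S^i$. For $\phi\in\BL$, the pathwise identity
\eqref{eq:identity} gives
\begin{align}\label{eq:decomposition}
\langle P^n_t-\nu_t^*,\phi\rangle
={}&\frac1n\sum_{i=1}^n\Bigl(S^i_t\bigl(\phi(X^{i,n}_t)-\phi(\bar X^i_t)\bigr)
+\phi(\bar X^i_t)\mathcal R^i_t\Bigr)\nonumber\\
&+\frac1n\sum_{i=1}^n\int_0^t\phi(\bar X^i_t)\,
e^{\bar\Lambda^i_s-\bar\Lambda^i_t}\di M^i_s\nonumber\\
&+\frac1n\sum_{i=1}^ne^{-\bar\Lambda^i_t}\phi(\bar X^i_t)
-\langle\nu^*_t,\phi\rangle.
\end{align}
The first line has second moment at most $c\int_0^t\E|I^n_s-I^*_s|^2\di s$, by
\eqref{eq:stability}. The second has second moment at most $1/n$, by Lemma
\ref{lem:noise}. The third has variance at most $1/n$, by independence. Its mean is
$\langle\E P^n_0-P_0,f\rangle$, where $f(x)=\E[e^{-\Lambda_t}\phi(X_t)]$ for the
data $(x,B,I^*)$. By Lemma \ref{lem:comparison}, the bounded function $f$ is
$c$-Lipschitz, so this mean is at most $c\epsilon_n$ in absolute value. Altogether,
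\[
\E\bigl[\langle P^n_t-\nu^*_t,\phi\rangle^2\bigr]
\le c\,(n^{-1}+\epsilon_n^2)+c\int_0^t\E|I^n_s-I^*_s|^2\di s.
\]
For $\phi=1$, the left-hand side is $\E|I^n_t-I^*_t|^2$. Gr\"onwall's lemma thus
gives \eqref{eq:rate}, first for $\phi=1$ and then for all $\phi\in\BL$. By
\eqref{eq:Ag_diff} and \eqref{eq:stability}, it follows that
\begin{equation}\label{eq:paths}
\E\|A^n-A^*\|_T^2+\max_{i\le n}\E\|X^{i,n}-\bar X^i\|_T^2
\le c\,(n^{-1}+\epsilon_n^2).
\end{equation}

It remains to make the convergence uniform in $\phi$ and $t$. Apply \eqref{eq:rate}
to a countable convergence-determining subset of $\BL$ and pass to almost surely
convergent subsequences. This shows that $\E\,\dBL(P^n_t,\nu^*_t)\to0$ for each
fixed $t$. Now put $t_j=jT/m$, and let
$w_m(x)=2\wedge\sup_{|t-s|\le T/m}|x_t-x_s|$ for $x\in C[0,T]$. For
$t\in[t_j,t_{j+1}]$, monotonicity of the survival indicators and weights gives
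\[
\dBL(P^n_t,P^n_{t_j})\le I^n_{t_{j+1}}-I^n_{t_j}+\frac1n\sum_iw_m(X^{i,n}),
\qquad
\dBL(\nu^*_t,\nu^*_{t_j})\le I^*_{t_{j+1}}-I^*_{t_j}+\E w_m(X^*).
\]
The functional $w_m$ is bounded and Lipschitz. So \eqref{eq:paths} and the argument
used for the mean of the third line of \eqref{eq:decomposition} give
$\frac1n\sum_i\E w_m(X^{i,n})\to\E w_m(X^*)$. Therefore
\[
\limsup_{n\to\infty}\E\sup_{t\le T}\dBL(P^n_t,\nu^*_t)
\le2\max_j(I^*_{t_{j+1}}-I^*_{t_j})+2\,\E w_m(X^*).
\]
The right-hand side vanishes as $m\to\infty$, since $I^*$ and $X^*$ are continuous.
\end{proof}

\section{The linear problem}\label{sect:linear}

It remains to show that $(\nu^*,A^*)$ is the only weak solution and satisfies the
Gaussian bound.

\subsection{Measure solutions in the frame of the front}

Fix a deterministic profile $J$, with $A$ and $g$ as in \eqref{eq:Ag}, and set
\[
\Sigma(t,x)=\sigma(t,x+A_t)^2,\qquad\beta(t,x)=b(t,x+A_t)-A'_t,\qquad
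\mathcal L_t=\tfrac12\Sigma(t,\cdot)\partial_{xx}+\beta(t,\cdot)\partial_x,
\]
with $A'_t=0$ wherever $A$ is not differentiable. By \eqref{eq:Ag_lip}, $\Sigma$ is
Lipschitz, $c^{-1}\le\Sigma\le c$, and $|\beta(t,x)|\le c(1+|x|)$. Let $\mu_0$ be
the image of $P_0$ under $x\mapsto x-a_0$. A \emph{test function} on $[0,t]$ is a
function $\phi\in C^2([0,t]\times\R)$ for which $\phi$, $\partial_s\phi$,
$(1+|x|)\partial_x\phi$, and $\partial_{xx}\phi$ are bounded. We write
$\phi_s=\phi(s,\cdot)$ and $\R^+=[0,\infty)$.

\begin{defn}[Measure solution]
A measure solution for $J$ consists of a weakly continuous flow
$(\mu_t)_{t\le T}$ of sub-probability measures on $\R^+$ starting from $\mu_0$, and
a continuous non-decreasing function $L$ with $L_0=0$, such that
\begin{equation}\label{eq:linear}
\langle\mu_t,\phi_t\rangle=\langle\mu_0,\phi_0\rangle
+\int_0^t\langle\mu_s,(\partial_s+\mathcal L_s)\phi_s\rangle\di s
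+\int_0^t\bigl(\tfrac12\partial_x\phi_s(0)-g_s\phi_s(0)\bigr)\di L_s
\end{equation}
for all $t\le T$ and all test functions $\phi$ on $[0,t]$.
\end{defn}

\begin{lemma}[Two sources of measure solutions]\label{lem:sources}
\emph{(i)} For any deterministic profile $J$, the images of $\nu^J_t$ under
$x\mapsto x-A_t$ form a measure solution for $J$, with
$L_t=\E\int_0^te^{-\Lambda_s}\di\ell_s$.

\emph{(ii)} For any weak solution $(v,A)$, the function $I$ is a profile, and the
images of $\nu_t$ under $x\mapsto x-A_t$ form a measure solution for $I$, with
$L_t=\int_0^t\sigma(s,A_s)^2v(s,A_s)\di s$.
\end{lemma}

\begin{proof}
(i) Since $\int_0^Te^{-\Lambda_s}\di\ell_s\le1/\min g$, the function $L$ is finite
and continuous. Apply It\^o's formula to $e^{-\Lambda_s}\phi(s,X_s-A_s)$ and take
expectations.

(ii) Taking $\phi=1$ in \eqref{eq:weak} gives $I_t=\int_0^t\gamma(s,C_s)\di L_s$,
while $I\le1$ by definition. So $I$ is a continuous profile, and $A$ is Lipschitz.
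Taking $\phi\in C_c^2(\R)$ then shows that $\nu$ is weakly continuous. Given a test
function $\phi$, put $\psi_s=\phi_s(\cdot-A_s)$. For $r<r'$,
\[
\langle\nu_{r'},\psi_{r'}\rangle-\langle\nu_r,\psi_r\rangle
=\langle\nu_{r'}-\nu_r,\psi_r\rangle
+\int_r^{r'}\bigl\langle\nu_{r'},
(\partial_s\phi_s-A'_s\partial_x\phi_s)(\cdot-A_s)\bigr\rangle\di s.
\]
Expand the first term on the right by \eqref{eq:weak} and sum over a partition of
$[0,t]$. As the mesh tends to zero, weak continuity and dominated convergence give
\eqref{eq:linear}.
\end{proof}

\begin{lemma}[Gaussian moment]\label{lem:moment}
There is $\theta_0>0$ such that every measure solution satisfies
$\int e^{\theta_0x^2}\di\mu_t(x)\le c$ for $t\le T$.
\end{lemma}

\begin{proof}
Let $q(x)=1+x^2$ and $q_m=q/(1+q/m)$. Then $q_m'=2x(1+q/m)^{-2}$, so each of
$(1+|x|)|q_m'|$, $(q_m')^2$, and $q_m''$ is at most $4q_m$. Choose $\eta_0\in(0,1]$
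with $\langle\mu_0,e^{\eta_0q}\rangle<\infty$, and set
$\eta_s=\eta_0e^{-\lambda s}$. The test function $\phi_s=e^{\eta_sq_m}$ satisfies
\[
(\partial_s+\mathcal L_s)\phi_s
=\eta_s\phi_s\Bigl(-\lambda q_m
+\tfrac12\Sigma\bigl(q_m''+\eta_s(q_m')^2\bigr)+\beta q_m'\Bigr)\le0
\]
for a large enough $\lambda$, independent of $m$. The boundary term in
\eqref{eq:linear} is also non-positive, as $\partial_x\phi_s(0)=0$. Hence
$\langle\mu_t,e^{\eta_Tq_m}\rangle\le\langle\mu_0,e^{\eta_0q}\rangle$, and we let
$m\to\infty$.
\end{proof}

\subsection{Perturbation formula, regularity, and uniqueness}

Let $p_r$ be the centred Gaussian density of variance $r$. For $s<t$ and $x\ge0$,
define
\[
N(t,x;s,y)=p_r(x-y)+p_r(x+y),\qquad r=\Sigma(t,x)(t-s).
\]
Then $\partial_yN=0$ at $y=0$. Letting $\mathcal L_s$ act on $y$, we have
\[
H(t,x;s,y):=(\partial_s+\mathcal L_s)N
=\tfrac12\bigl(\Sigma(s,y)-\Sigma(t,x)\bigr)\partial_{yy}N
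+\beta(s,y)\partial_yN.
\]
Recall that $|p_r^{(j)}(z)|\le cr^{-(j+1)/2}e^{-z^2/4r}$ for $j=0,1,2$. Moreover,
$|\Sigma(s,y)-\Sigma(t,x)|\le c(t-s+|x-y|)$, and $x+y\ge|x-y|$ for $x,y\ge0$.
With $G_r(z)=r^{-1/2}e^{-\kappa z^2/r}$ for a small enough $\kappa>0$, it follows
that, for $x,y\ge0$,
\begin{equation}\label{eq:kernels}
N(t,x;s,y)\le c\,G_{t-s}(x-y),\qquad
|H(t,x;s,y)|\le c\,\frac{1+y}{\sqrt{t-s}}\,G_{t-s}(x-y).
\end{equation}
We shall use that $\|G_r\|_{L^1}\le c$, $\|G_r\|_{L^2}\le cr^{-1/4}$, and
$\|G_r\|_{L^\infty}=r^{-1/2}$.

\begin{prop}[Regularity]\label{prop:regularity}
Let $(\mu,L)$ be a measure solution. For $t>0$, the measure $\mu_t$ has a density
$u_t(x)$, which is jointly continuous on $(0,T]\times\R^+$ and satisfies
\begin{equation}\label{eq:perturbation}
u_t(x)=\langle\mu_0,N(t,x;0,\cdot)\rangle
+\int_0^t\langle\mu_s,H(t,x;s,\cdot)\rangle\di s
-\int_0^tN(t,x;s,0)\,g_s\di L_s.
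\end{equation}
Moreover, for some $\theta>0$,
\begin{equation}\label{eq:regularity}
u_t(x)\le c\,t^{-1/2}e^{-\theta x^2}\qquad\text{and}\qquad
\mathrm{d}L_t=\Sigma(t,0)u_t(0)\di t.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the formula.} Fix $t>0$ and $f\in C_c(\R^+)$. The function
$\phi_s(y)=\int_0^\infty f(x)N(t,x;s,y)\di x$ is a test function on $[0,t']$ for
each $t'<t$. For $y\ge0$, a change of variables gives
\[
\phi_s(y)=\int_\R f(x_z)\,p_{\Sigma(t,x_z)}(z)\di z,\qquad
x_z=\bigl|y+z\sqrt{t-s}\bigr|.
\]
Since $f$ and $\Sigma(t,\cdot)$ are uniformly continuous, $\phi_s\to f$ uniformly
on $\R^+$ as $s\uparrow t$. Hence
$\langle\mu_{t'},\phi_{t'}\rangle\to\langle\mu_t,f\rangle$ as $t'\uparrow t$. By
\eqref{eq:kernels} and Lemma \ref{lem:moment}, the three integrals in
\eqref{eq:perturbation} converge absolutely after a further integration in $x$. We
may therefore let $t'\uparrow t$ in \eqref{eq:linear} and apply Fubini's theorem.
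This shows that the right-hand side of \eqref{eq:perturbation}, defined for almost
every $x$, is a density of $\mu_t$.

\emph{Step 2: the Gaussian bound.} Write $e_\theta(x)=e^{\theta x^2}$, where
$0<\theta\le\min\{\kappa/(4T),\theta_0/3\}$. From $x^2\le2(x-y)^2+2y^2$, we get
\[
e_\theta(x)(1+y)G_r(x-y)\le c\,G_{2r}(x-y)e_{3\theta}(y),\qquad r\le T.
\]
The last term of \eqref{eq:perturbation} can only decrease $u$. So
\eqref{eq:kernels} yields, almost everywhere on $\R^+$,
\begin{equation}\label{eq:weighted}
0\le e_\theta u_t\le c\,G_{2t}*(e_{3\theta}\mu_0)
+c\int_0^t(t-s)^{-1/2}\,G_{2(t-s)}*(e_{3\theta}\mu_s)\di s.
\end{equation}
We use this twice. The measures $e_{3\theta}\mu_s$ have bounded mass by Lemma
\ref{lem:moment}, so Minkowski's inequality gives
\[
\|e_\theta u_t\|_{L^2}\le ct^{-1/4}+c\int_0^t(t-s)^{-3/4}\di s\le ct^{-1/4}.
\]
Now replace $\theta$ by $\theta/3$, so that this bound holds for $e_{3\theta}u_s$.
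The Cauchy--Schwarz inequality in \eqref{eq:weighted} then gives
\[
\|e_\theta u_t\|_{L^\infty}\le ct^{-1/2}+c\int_0^t(t-s)^{-3/4}s^{-1/4}\di s
\le ct^{-1/2}.
\]

\emph{Step 3: continuity and the boundary term.} In \eqref{eq:linear}, take a test
function equal to $\varepsilon e^{-x/\varepsilon}$ on $\R^+$. As
$\varepsilon\downarrow0$, it tends to zero uniformly on $\R^+$. Its derivative
equals $-1$ at $0$ and tends to zero boundedly on $(0,\infty)$. Since
$\mu_s(\{0\})=0$ for $s>0$, we are left with
\begin{equation}\label{eq:trace}
L_t=\lim_{\varepsilon\downarrow0}\int_0^t\!\int_0^\infty
\Sigma(s,\varepsilon z)\,u_s(\varepsilon z)\,e^{-z}\di z\di s.
\end{equation}
By Step 2, $L_t-L_r\le c\int_r^ts^{-1/2}\di s$ for $r<t$, so $L$ has a density
bounded by $cs^{-1/2}$. The last two terms of \eqref{eq:perturbation} thus combine
into $\int_0^tF(t,x;s)\di s$. Here $F$ is continuous in $(t,x)$ for $t>s$ and, by
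\eqref{eq:kernels} and Step 2,
\[
|F(t,x;s)|\le c\,(t-s)^{-1/2}s^{-1/2}.
\]
For $t$ bounded away from zero, the functions $s\mapsto\one_{s<t}F(t,x;s)$ are
bounded in $L^{3/2}(0,T)$, hence uniformly integrable. Their integral is therefore
continuous in $(t,x)$. The first term of \eqref{eq:perturbation} is continuous by
dominated convergence. So \eqref{eq:perturbation} defines a jointly continuous
version of $u$, and the bound of Step 2 holds everywhere. Finally, dominated
convergence in \eqref{eq:trace} gives the formula for $L$.
\end{proof}

\begin{prop}[Linear uniqueness]\label{prop:uniqueness}
Each deterministic profile has only one measure solution.
\end{prop}

\begin{proof}
Let $u$ and $\tilde u$ be the densities of two measure solutions, and put
$m(t)=\sup_{x\ge0}|u_t(x)-\tilde u_t(x)|$. By \eqref{eq:regularity}, it suffices to
show that $m=0$. For $R\ge1$, considering $y\le R$ and $y>R$ separately gives
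\[
(1+y)|u_s(y)-\tilde u_s(y)|\le2R\,m(s)+c\,s^{-1/2}e^{-\theta R^2/2}.
\]
Subtract the two versions of \eqref{eq:perturbation}, and use \eqref{eq:kernels}
and the formula for $L$ in \eqref{eq:regularity}. For a constant $K$ independent of
$R$, we obtain
\begin{equation}\label{eq:volterra}
m(t)\le Ke^{-\theta R^2/2}+KR\int_0^t\frac{m(s)}{\sqrt{t-s}}\di s.
\end{equation}
Since $m(s)\le cs^{-1/2}$, this shows that $m$ is bounded.

Suppose that $m$ vanishes on $(0,t_0]$, which is vacuous for $t_0=0$. Set
$\lambda=4\pi K^2R^2$, so that
$KR\int_0^\infty r^{-1/2}e^{-\lambda r}\di r=\frac12$. By \eqref{eq:volterra}, the
finite number $m^*=\sup_{t_0<t\le T}e^{-\lambda(t-t_0)}m(t)$ satisfies
$m^*\le Ke^{-\theta R^2/2}+\frac12m^*$. Hence
\[
m(t)\le2K\exp\Bigl(R^2\bigl(4\pi K^2(t-t_0)-\tfrac\theta2\bigr)\Bigr),
\qquad t_0<t\le T.
\]
Letting $R\to\infty$ gives $m(t)=0$ whenever $t-t_0\le\theta/(16\pi K^2)$. This
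step size does not depend on $t_0$, so finitely many steps cover $(0,T]$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:wp} and \ref{thm:mf}}

For existence, apply Lemma \ref{lem:sources}(i) and Proposition
\ref{prop:regularity} with $J=I^*$, for every $T$. They show that, for $t>0$,
$\nu^*_t$ has a jointly continuous density $v^*(t,x)=u_t(x-A^*_t)$ on
$[A_t^*,\infty)$ which obeys the bound in Theorem \ref{thm:wp}. That bound gives
the integrability required by Definition \ref{def:weak}, and $\nu^*_t\to P_0$ as
$t\downarrow0$ by weak continuity. For $\phi\in C_b^2(\R)$, apply It\^o's formula
to $e^{-\Lambda_t}\phi(X^*_t)$ and take expectations, the drift being integrable by
Lemma \ref{lem:moment}. The boundary term is
\[
\int_0^t\bigl(\tfrac12\phi'(A^*_s)-g_s\phi(A^*_s)\bigr)\di L_s,\qquad
\text{where}\quad\mathrm{d}L_s=\sigma(s,A_s^*)^2v^*(s,A_s^*)\di s
\]
by \eqref{eq:regularity}. Since $1-\nu^*_t(\R)=\Phi(I^*)_t=I^*_t$, this is
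\eqref{eq:weak}. Thus $(v^*,A^*)$ is a weak solution.

For uniqueness, let $(v,A)$ be any weak solution, with associated $\nu$ and $I$. By
Lemma \ref{lem:sources}, both $\nu$ and $\nu^I$ give measure solutions for the
profile $I$. Proposition \ref{prop:uniqueness} yields $\nu=\nu^I$, and comparing
total masses gives $I=\Phi(I)$. By Proposition \ref{prop:fixed}, $I=I^*$. Hence
$A=A^*$ and $\nu=\nu^*$, and $v=v^*$ by continuity. This proves Theorem
\ref{thm:wp}.

Proposition \ref{prop:convergence} now gives \eqref{eq:uniform} and
\eqref{eq:rate}. Finally, the uniform topology on $D_{\mathcal S'}[0,T]$ is
generated by the seminorms
$\pi\mapsto\sup_{t\le T}\sup_{\phi\in\mathcal B}|\langle\pi_t,\phi\rangle|$, where
$\mathcal B$ is a bounded subset of the Schwartz space. Each such $\mathcal B$ lies
in a multiple of $\BL$. So \eqref{eq:uniform} shows that $(P^n,A^n)$ converges in
probability, and hence weakly, to the deterministic limit $(\nu,A)$ in this
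topology. This proves Theorem \ref{thm:mf}. \qed

\begin{thebibliography}{Men11}

\bibitem[Bar20]{Bar20}
C.~L. Barnes.
\newblock Hydrodynamic limit and propagation of chaos for Brownian particles
reflecting from a Newtonian barrier.
\newblock {\em Ann. Appl. Probab.}, 30(4):1582--1613, 2020.

\bibitem[BP09]{BP09}
R.~F. Bass and E.~Perkins.
\newblock A new technique for proving uniqueness for martingale problems.
\newblock {\em Ast\'erisque}, 327:47--53, 2009.

\bibitem[BS22]{BS22}
G.~Baker and M.~Shkolnikov.
\newblock Zero kinetic undercooling limit in the supercooled Stefan problem.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58(2):861--871, 2022.

\bibitem[FS22]{FS22}
E.~Fausti and A.~S{\o}jmark.
\newblock An interacting particle system for the front of an epidemic advancing
through a susceptible population.
\newblock Preprint, arXiv:2210.09286, 2022.

\bibitem[FS26]{FS26}
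E.~Fausti and A.~S{\o}jmark.
\newblock A free boundary problem for the mean-field limit of diffusing particles
with nonlinear boundary reactivity.
\newblock Preprint, arXiv:2604.12797, 2026.

\bibitem[HJ23]{HJ23}
B.~Hambly and P.~Jettkant.
\newblock Control of McKean--Vlasov SDEs with contagion through killing at a
state-dependent intensity.
\newblock arXiv:2310.15854, 2023.

\bibitem[HM22]{HM22}
B.~Hambly and J.~Meier.
\newblock McKean--Vlasov equations with positive feedback through elastic stopping
times.
\newblock {\em Electron. Commun. Probab.}, 27:Paper No.~41, 2022.

\bibitem[Jac75]{Jac75}
J.~Jacod.
\newblock Multivariate point processes: predictable projection, Radon--Nikodym
derivatives, representation of martingales.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 31:235--253, 1975.

\bibitem[Men11]{Men11}
S.~Menozzi.
\newblock Parametrix techniques and martingale problems for some degenerate
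Kolmogorov equations.
\newblock {\em Electron. Commun. Probab.}, 16:234--250, 2011.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor.
\newblock {\em Continuous martingales and Brownian motion}.
\newblock Springer, Berlin, third edition, 1999.

\bibitem[Szn84]{Szn84}
A.-S. Sznitman.
\newblock Nonlinear reflecting diffusion process, and the propagation of chaos and
fluctuations associated.
\newblock {\em J. Funct. Anal.}, 56(3):311--336, 1984.

\bibitem[Szn91]{Szn91}
A.-S. Sznitman.
\newblock Topics in propagation of chaos.
\newblock In {\em \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, volume
1464 of {\em Lecture Notes in Math.}, pages 165--251. Springer, Berlin, 1991.

\end{thebibliography}

\end{document}
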